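\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\E{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\fB{\mathfrak B}
\def\fP{\mathfrak P}
\def\sPic{\mathfrak{Pic}^0}
\def\Bun{\mathfrak{Bun}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fu}{Fu}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Adjoint linear systems on products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\omega_X\otimes L_1\otimes L_2$ is globally generated for all ample line bundles $L_1,L_2$ on a product $X$ of smooth curves and abelian varieties, in any dimension and any characteristic. In particular every product of curves has convex Fujita number two. This follows from a base point freeness theorem for all varieties isogenous to a product.
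\end{abstract}

\maketitle

By a classical theorem of Lefschetz, in the form given in \cite{bs}, the tensor product of two ample line bundles on an abelian variety is globally generated. On an arbitrary smooth projective $n$-fold $X$, Fujita's conjecture \cite{fuj} predicts that $\omega_X\otimes L^{s}$ is globally generated for $L$ ample and $s\ge n+1$. Over $\mathbb C$ a proof has recently been announced in \cite{oai}, while in positive characteristic the conjecture fails already for surfaces \cite{gzz}.

To find out which varieties behave as in Lefschetz's theorem, Chen, K\"uronya, Mustopa and Stix \cite{ckms1}, following \cite{km}, introduced the \emph{convex Fujita number} $\Fu(X)$. This is the least $s_0\ge 0$ such that $\omega_X\otimes L_1\otimes\cdots\otimes L_s$ is globally generated for all $s\ge s_0$ and all ample $L_1,\dots,L_s$. They point out that its behavior under products is not understood. Over $\mathbb C$ they prove that $\Fu(X\times X')$ is the maximum of $\Fu(X)$ and $\Fu(X')$ if the Picard varieties of the two factors have no common isogeny factor \cite[\S2.2]{ckms1}. They also deduce from Reider's theorem \cite{rei} that a product of two curves has convex Fujita number $2$ \cite{ckms2}. The difficulty with more factors comes from correspondences: an ample line bundle on $C^n$ can be very far from an external product. In the presence of correspondences the formula for $\Fu(X\times X')$ can actually fail, see Subsection \ref{subs:ex}.

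Here we solve the problem for products of any number of curves, and we treat their free quotients as well. The ground field $k$ is algebraically closed, of arbitrary characteristic. Let
\[
Y=A\times C_1\times\cdots\times C_m ,
\]
where $A$ is an abelian variety, possibly a point, and the $C_i$ are smooth projective curves of genus $g_i\ge1$. An automorphism of the disjoint union $W=A\sqcup C_1\sqcup\cdots\sqcup C_m$ mapping $A$ to itself induces an automorphism of $Y$. It may permute the curves, and it need not fix the origin of $A$. We say that $X$ is \emph{isogenous to a product} if $X=Y/G$, where $G$ is a finite group of such automorphisms acting freely on $Y$. For $k=\mathbb C$, $A$ a point and $g_i\ge 2$, these are Catanese's varieties isogenous to a higher product \cite{cat}.

\begin{introtheorem}
Let $X$ be isogenous to a product, and let $M_1,M_2$ be line bundles on $X$ such that $M_1^{2}\otimes\omega_X^{-1}$ and $M_2^{2}\otimes\omega_X^{-1}$ are ample. Then $M_1\otimes M_2$ is globally generated.
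\end{introtheorem}

\noindent On a curve of genus $g$ this says that line bundles of degree at least $2g$ have no base points. When the canonical class is divisible by two, the Theorem becomes a statement about adjoint bundles.

\begin{introcorollary}
Let $X$ be either a product of smooth projective curves and abelian varieties, or a variety isogenous to a product such that $\omega_X$ is numerically equivalent to the square of a line bundle. Then
\[
\omega_X\otimes L_1\otimes L_2
\]
is globally generated for all ample line bundles $L_1,L_2$ on $X$. In particular
\[
\Fu(C_1\times\cdots\times C_n)=2
\]
for all $n\ge1$ and all smooth projective curves $C_1,\dots,C_n$.
\end{introcorollary}

Thus these varieties satisfy Fujita's freeness conjecture in every characteristic, with $2$ in place of $n+1$. Over $\mathbb C$ the closest earlier result independent of the dimension is due to Pareschi and Popa \cite[Theorem 5.1]{pp}. They show that $(\omega_X\otimes L)^2$ is globally generated when the Albanese map is finite, and on a product of curves the Corollary removes one of the two canonical factors. For complex free quotients of abelian varieties, i.e.\ for $m=0$, the freeness of $L^2$ is stated in \cite[Theorem 1.2]{ci}. What is new here is the case where curves of genus $\ge2$ occur. We do not prove the corresponding very ampleness statement, and we do not know whether the hypothesis on $\omega_X$ can be dropped from the Corollary.

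As in \cite{pp}, we multiply sections of $M_1\otimes E$ by sections of $M_2\otimes E^\vee$. However $E$ will be a general external product of vector bundles of degree zero and large rank, rather than a point of $\Pic^0Y$. The proof compares two facts about the corank of the evaluation map of $M_j\otimes E$ along a $G$-orbit. It is divisible by the dimension of the target, so the map is either zero or surjective. On the other hand the map is not zero, as one sees by specializing $E$ to bundles built from Frobenius direct images. The first fact is modelled on the divisibility of ranks of weight one sheaves on moduli stacks of bundles (see \cite{hof}). Related integrality statements are the regularity lemma of \cite{iqs} and, for the group $G$, the argument of Farkas and Snider on zero divisors \cite{fs}. The use of Frobenius to produce special bundles of Euler characteristic zero on curves goes back to Raynaud \cite{ray}.

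\section{Background on the Poincar\'e bundle and stacks of vector bundles}

\subsection{Notation}
All sheaves are coherent, and we often omit pullbacks by projections. For an abelian variety $B$ we write $\widehat B=\Pic^0B$, we denote by $\cP$ the Poincar\'e bundle on $B\times\widehat B$, and by $P_\alpha$ the line bundle corresponding to $\alpha\in\widehat B$. The stack of algebraically trivial line bundles on a curve or abelian variety $Z$ is denoted $\sPic(Z)$. The choice of a point of $Z$ identifies it with $\Pic^0Z\times B\mathbb G_m$. The stack of vector bundles of rank $r$ and degree $0$ on a curve $C$ is denoted $\Bun_r(C)$. It is smooth and irreducible (see e.g.\ the appendix of \cite{hof}). For a smooth family of curves it is smooth over the base, since there are no obstructions.

\subsection{Three standard facts}\label{subs:facts}
The following hold in every characteristic.

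\noindent (a) If a finite group $\Gamma$ acts freely on a projective variety $Z$, then every $\Gamma$-linearized sheaf $\F$ descends to $Z/\Gamma$, and $\chi(Z,\F)$ is divisible by $|\Gamma|$ \cite[\S12, Theorems 1 and 2]{mum}.

\noindent (b) The derived direct image of $\cP^{-1}$ on $\widehat B$ is $k(0)[-\dim B]$ \cite[\S13]{mum}. Therefore, for a sheaf $\cT$ on $\widehat B$, the projection formula and a finite free resolution of $\cT$ near $0$ give
\begin{equation}\label{eq:chi}
\chi(B\times\widehat B,\cP^{-1}\otimes\cT)=(-1)^{\dim B}\rk\cT .
\end{equation}

\noindent (c) A translation invariant vector bundle $U$ on $B$ is the Fourier--Mukai transform $p_{B*}(\cP\otimes\cT)$ of a sheaf $\cT$ on $\widehat B$ of finite length, equal to $\rk U$ \cite[Example 3.2]{muk}.

\subsection{Generic cohomology of level $N$}\label{subs:gen}
Let $Y$, $W$ and $G$ be as in the introduction. A \emph{level} is a positive integer $N$ invertible in $k$. Given a level we set
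\[
r_i=N^{2g_i},\qquad r=r_1\cdots r_m,\qquad
\fB=\sPic(A)\times\Bun_{r_1}(C_1)\times\cdots\times\Bun_{r_m}(C_m).
\]
The stack $\fB$ is smooth and irreducible. A point $(P_\alpha,E_1,\dots,E_m)$ of $\fB$ determines the vector bundle of rank $r$
\[
E=P_\alpha\boxtimes E_1\boxtimes\cdots\boxtimes E_m
\]
on $Y$, and by abuse of notation we write $E\in\fB$. These bundles form a vector bundle $\E$ on $Y\times\fB$. For a sheaf $\F$ on $Y$ we define
\[
h^i_N(\F)=\min_{E\in\fB}h^i(Y,\F\otimes E).
\]
By semicontinuity the minimum is attained on a dense open substack. By base change it is the rank of the sheaf $R^ip_{\fB*}(\F\otimes\E)$.

A point of $\fB$ is just a vector bundle on $W$. Hence $G$ acts on $\fB$ by direct image, and $\E$ is $G$-equivariant. Moreover the torus $T=\mathbb G_m^{m+1}$ acts on every vector bundle on $W$, by one scalar on each component. Consequently it acts on every sheaf on $\fB$, or on the product of $\fB$ with a variety. We say that such a sheaf has \emph{weight one} if $T$ acts on it by the same character as on $\E$, namely the product of the $m+1$ scalars.

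\section{Proofs}

\subsection{Two preliminary lemmas}
Fix a level $N$. Let $\rho_i:C_i'\to C_i$ be the maximal connected abelian \'etale cover of exponent dividing $N$. Its degree is $r_i$. We set
\[
W'=A\sqcup C_1'\sqcup\cdots\sqcup C_m',\qquad Y'=A\times C_1'\times\cdots\times C_m' .
\]
By maximality every element of $G$ lifts to an automorphism of $W'$, in exactly $r$ ways. These liftings form a group $G'$ of order $|G|\,r$. It acts freely on $Y'$: an element with a fixed point maps to $1\in G$, so it is a deck transformation of $Y'\to Y$ with a fixed point.

Let $J_i=\Pic^1(C_i')$ and
\[
B=A\times J_1\times\cdots\times J_m .
\]
The group $G'$ acts on the variety $B$ by functoriality. We choose an origin on each $J_i$, so that $B$ becomes an abelian variety. The action need not preserve the origin.

\begin{lemma}\label{lem:free}
The action of $G'$ on $B$ is free.
\end{lemma}

\begin{proof}
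Otherwise some $\gamma\in G'$ of prime order $\ell$ fixes a point $(a,\xi_1,\dots,\xi_m)$ of $B$. We will construct a fixed point of $\gamma$ on $Y'$, which is a contradiction. Its coordinate in $A$ is $a$. The orbits of $\langle\gamma\rangle$ on the set of curves $C_i'$ have $\ell$ elements or one. For an orbit with $\ell$ elements we take as coordinates $c,\gamma c,\dots,\gamma^{\ell-1}c$, where $c$ is any point on one of its curves.

It remains to show that $\gamma$ has a fixed point on each curve $C_i'$ that it preserves. If not, $\langle\gamma\rangle$ acts freely on $C_i'$. Since every element of $k^*$ has an $\ell$-th root, an isomorphism $\gamma^*\xi_i\cong\xi_i$ can be rescaled to a linearization. Then $\xi_i$ descends to $C_i'/\langle\gamma\rangle$, and $\ell$ divides $\deg\xi_i=1$, which is absurd.
\end{proof}

Next we consider the stack
\[
\fP=\sPic(A)\times\sPic(C_1')\times\cdots\times\sPic(C_m')
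\]
of algebraically trivial line bundles on $W'$. The group $G'$ acts on it. The automorphism group of each of its points is $T$, and sheaves of weight one are defined by the same character of $T$ as before.

\begin{lemma}\label{lem:rank}
The rank of a $G'$-equivariant sheaf $\cT$ of weight one on $\fP$ is divisible by $|G'|$.
\end{lemma}

\begin{proof}
Restriction along the Abel map $C_i'\to J_i$ is an isomorphism $\sPic(J_i)\cong\sPic(C_i')$. It involves no base point, so it is compatible with isomorphisms of curves. Hence the external product of the universal line bundles of $A,J_1,\dots,J_m$ is a $G'$-equivariant line bundle $\cU$ of weight one on $B\times\fP$. The coarse moduli space of $\fP$ is $\widehat B$, and it inherits an action of $G'$. The chosen origins give an isomorphism $\fP\cong\widehat B\times BT$, not equivariant in general, and thus a section $\sigma:\widehat B\to\fP$. We have $(1\times\sigma)^*\cU\cong\cP$.

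The torus $T$ acts trivially on $\cU^{-1}\otimes\cT$. Now pullback along $B\times\fP\to B\times\widehat B$ is an equivalence between sheaves on $B\times\widehat B$ and sheaves on $B\times\fP$ with trivial $T$-action. As this morphism is $G'$-equivariant, $\cU^{-1}\otimes\cT$ is the pullback of a $G'$-linearized sheaf $\cN$ on $B\times\widehat B$. By Lemma \ref{lem:free} the action of $G'$ on $B\times\widehat B$ is free, so $|G'|$ divides $\chi(\cN)$ by \ref{subs:facts}(a). On the other hand, restricting along $1\times\sigma$ we find $\cN\cong\cP^{-1}\otimes\sigma^*\cT$. Hence $\chi(\cN)=\pm\rk\cT$ by \eqref{eq:chi}.
\end{proof}

\subsection{Divisibility of generic cohomology}

\begin{proposition}\label{prop:div}
Let $\F$ be a $G$-linearized sheaf on $Y$. Then $h^i_N(\F)$ is divisible by $|G|\,r$, for every $i$ and every level $N$.
\end{proposition}

\begin{proof}
The sheaf $\cH=R^ip_{\fB*}(\F\otimes\E)$ on $\fB$ is $G$-equivariant and of weight one, and its rank is $h^i_N(\F)$. Since the covers $\rho_1,\dots,\rho_m$ are \'etale, direct images of line bundles of degree zero have degree zero. Thus direct image along $W'\to W$ defines a morphism
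\[
u:\fP\longrightarrow\fB .
\]
It is equivariant with respect to $G'\to G$, and it induces the identity on the torus $T$ of scalars.

The bundles in the image of $u$ may be special, so the rank of $u^*\cH$ may exceed that of $\cH$. We correct for this by means of the derived pullbacks $L_ju^*\cH$. By functoriality they are $G'$-equivariant sheaves of weight one on $\fP$. Since $\fB$ is smooth, $\cH$ has finite free resolutions locally in the smooth topology. Since $\fB$ is irreducible, the alternating sum of the ranks in any such resolution is $\rk\cH$. These resolutions compute the $L_ju^*\cH$, and $\fP$ is quasi-compact and irreducible. Therefore $L_ju^*\cH=0$ for $j\gg0$, and
\[
\rk\cH=\sum_{j\ge0}(-1)^j\rk L_ju^*\cH .
\]
By Lemma \ref{lem:rank} every term on the right is divisible by $|G'|=|G|\,r$.
\end{proof}

\subsection{An estimate via Frobenius}
The group $G$ plays no role in this subsection.

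\begin{proposition}\label{prop:frob}
Let $M$ be a line bundle on $Y$ such that $M^2\otimes\omega_Y^{-1}$ is ample, and let $S\subset Y$ be a non-empty finite set, with ideal sheaf $\I_S$. Then, for all sufficiently large levels $N$,
\[
h^1_N(\I_S\otimes M)<|S|\,r .
\]
\end{proposition}

\begin{proof}
We choose line bundles $\eta_i$ of degree $g_i-1$ on $C_i$ and set
\[
\eta=\OO_A\boxtimes\eta_1\boxtimes\cdots\boxtimes\eta_m,\qquad H=M\otimes\eta^{-1}.
\]
Since $\eta^2$ is numerically equivalent to $\omega_Y$, the line bundle $H$ is ample. The stack $\fB$ makes sense for arbitrary ranks $r_1,\dots,r_m$. As $N^{2g_i}\to\infty$, it is enough to prove the following: \emph{if all the $r_i$ are large enough, there is $E\in\fB$ such that}
\begin{equation}\label{eq:goal}
h^1(Y,\I_S\otimes M\otimes E)<|S|\,r_1\cdots r_m .
\end{equation}

First we reduce to finite fields. There is a finitely generated subring $R\subset k$ over which $A$ extends to an abelian scheme, the $C_i$ extend to smooth projective curves, the points of $S$ extend to disjoint sections, and $\eta_i$ and $M$ extend to line bundles with $H$ relatively ample. For any choice of ranks, $\fB$ extends to a stack $\fB_R$ smooth over $R$. The extension of $\I_S$ is flat over $R$, so \eqref{eq:goal} defines an open substack of $\fB_R$. Its image in $\Spec R$ is open. Hence it meets the generic fibre as soon as it meets the fibre over one fixed closed point. We may therefore assume that $k=\overline{\mathbb F}_p$, and that all our data are defined over a finite field.

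By Serre's theorems we can choose a finite field of definition $\mathbb F_q$ so large that $H^q\otimes\eta$ is globally generated and $H^1(Y,H^q\otimes\eta)=0$. Let $F$ denote the $k$-linear Frobenius endomorphism relative to $\mathbb F_q$, of $Y$ and of each of its factors. It is finite and flat, and $F^*H\cong H^q$. We set
\[
U=F_*\OO_A,\qquad V_i=\eta_i^{-1}\otimes F_*\eta_i,\qquad V=V_1\boxtimes\cdots\boxtimes V_m .
\]
The bundle $V_i$ has rank $q$. Moreover $\chi(F_*\eta_i)=\chi(\eta_i)=0$, so $\deg F_*\eta_i=q(g_i-1)$ and $\deg V_i=0$. By the K\"unneth and projection formulas
\[
M\otimes(U\boxtimes V)\cong H\otimes F_*\eta\cong F_*(H^q\otimes\eta).
\]
This vector bundle has no $H^1$. Its fibre at a point $y$ is the space of sections of $H^q\otimes\eta$ over the finite scheme $F^{-1}(y)$. Since $H^q\otimes\eta$ is globally generated, the evaluation map at $y$ is non-zero. Now $H^1(Y,\I_S\otimes M\otimes(U\boxtimes V))$ is the cokernel of the evaluation map along $S$. Writing $\F=\I_S\otimes M\otimes V$, we conclude that
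\begin{equation}\label{eq:U}
h^1(Y,\F\otimes U)<|S|\,q^m\rk U .
\end{equation}

Next we replace $U$ by a line bundle. Since $F$ is an isogeny on $A$, the bundle $U$ is translation invariant. By \ref{subs:facts}(c) it is the transform of a sheaf $\cT$ of length $\rk U$ on $\widehat A$. Then $U\otimes P_\alpha$ is the transform of the translate $\cT_\alpha$ of $\cT$ by $\alpha$. Let $\mathcal K=Rp_{\widehat A*}(\F\otimes\cP)$, the direct image being taken from $Y\times\widehat A$. By the projection formula
\[
R\Gamma(Y,\F\otimes U\otimes P_\alpha)\cong R\Gamma(\widehat A,\mathcal K\otimes^L\cT_\alpha).
\]
For general $\alpha$, both the point $\alpha$ and the support of $\cT_\alpha$ lie in the open set where all cohomology sheaves of $\mathcal K$ are locally free. For such $\alpha$
\[
h^1(Y,\F\otimes U\otimes P_\alpha)=\rk U\cdot\rk\cH^1(\mathcal K)=\rk U\cdot h^1(Y,\F\otimes P_\alpha).
\]
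By semicontinuity the left hand side is at most $h^1(Y,\F\otimes U)$ for general $\alpha$. Thus by \eqref{eq:U} we can fix $\alpha\in\widehat A$ such that
\begin{equation}\label{eq:alpha}
h^1(Y,\F\otimes P_\alpha)<|S|\,q^m .
\end{equation}

Finally we adjust the ranks. Write $r_i=s_iq+t_i$ with $0\le t_i<q$, and let
\[
E_i=V_i^{\oplus s_i}\oplus\OO_{C_i}^{\oplus t_i},\qquad E=P_\alpha\boxtimes E_1\boxtimes\cdots\boxtimes E_m\in\fB .
\]
For $I\subset\{1,\dots,m\}$ let $h_I=h^1(Y,\I_S\otimes M\otimes P_\alpha\otimes\bigotimes_{i\in I}V_i)$. These numbers do not depend on the $r_i$, and
\[
\frac{h^1(Y,\I_S\otimes M\otimes E)}{r_1\cdots r_m}
=\sum_{I}h_I\prod_{i\in I}\frac{s_i}{r_i}\prod_{i\notin I}\frac{t_i}{r_i}.
\]
As all the $r_i$ tend to infinity, $s_i/r_i\to1/q$ and $t_i/r_i\to0$. So the right hand side tends to $h^1(Y,\F\otimes P_\alpha)/q^m$, which is less than $|S|$ by \eqref{eq:alpha}. This proves \eqref{eq:goal}.
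\end{proof}

\subsection{Proof of the Theorem}
Let $\pi:Y\to X$ be the quotient map. Fix $x\in X$ and let $S=\pi^{-1}(x)$, a set of $|G|$ points. As $\pi$ is \'etale, $\pi^*M_1$ and $\pi^*M_2$ satisfy the hypothesis of Proposition \ref{prop:frob}. Hence there is a level $N$ such that
\[
h^1_N(\I_S\otimes\pi^*M_j)<|G|\,r\qquad\text{for }j=1,2.
\]
The sheaves $\I_S\otimes\pi^*M_j$ are $G$-linearized. By Proposition \ref{prop:div} both numbers are divisible by $|G|\,r$, so both are zero. Dualization is an automorphism of the irreducible stack $\fB$. Therefore a general $E\in\fB$ satisfies
\[
H^1(Y,\I_S\otimes\pi^*M_1\otimes E)=0,\qquad H^1(Y,\I_S\otimes\pi^*M_2\otimes E^\vee)=0 .
\]
It follows that $\pi^*M_1\otimes E$ and $\pi^*M_2\otimes E^\vee$ have global sections with arbitrarily prescribed values on $S$.

Fix $y\in S$. We choose sections $s_1$ and $s_2$ of these two bundles such that $s_1$ vanishes on $S\smallsetminus\{y\}$ and the contraction of $s_1(y)$ with $s_2(y)$ is non-zero. Contracting $E$ with $E^\vee$ we get a section
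\[
s=\langle s_1,s_2\rangle\in H^0(Y,\pi^*(M_1\otimes M_2))
\]
which vanishes on $S\smallsetminus\{y\}$ but not at $y$. The section $\sum_{\gamma\in G}\gamma^*s$ is $G$-invariant. Its value at $y$ is $s(y)$, because $\gamma y\in S\smallsetminus\{y\}$ for $\gamma\ne1$. It descends to a section of $M_1\otimes M_2$ which does not vanish at $x$. \qed

\subsection{Proof of the Corollary}
Suppose first that $X$ is isogenous to a product and that $\omega_X$ is numerically equivalent to $\eta^2$. We set
\[
M_1=\eta\otimes L_1,\qquad M_2=\omega_X\otimes\eta^{-1}\otimes L_2 .
\]
Then $M_j^2\otimes\omega_X^{-1}$ is numerically equivalent to $L_j^2$, hence ample. By the Theorem $M_1\otimes M_2=\omega_X\otimes L_1\otimes L_2$ is globally generated.

This applies in particular to $X=Y$, with $\eta$ as in the proof of Proposition \ref{prop:frob}. An arbitrary product of curves and abelian varieties has the form $Y\times(\mathbb P^1)^e$. Its ample line bundles are external products of ample line bundles on $Y$ and on the copies of $\mathbb P^1$. Since the assertion holds for $Y$ and for $\mathbb P^1$, it holds for the product.

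A tensor product of ample line bundles is ample, so we have proved that $\Fu(X)\le2$ in all cases. Finally let $X=C_1\times\cdots\times C_n$, choose points $c_i\in C_i$, and let $L=\OO(c_1)\boxtimes\cdots\boxtimes\OO(c_n)$. All sections of $\omega_{C_1}(c_1)$ vanish at $c_1$. Hence $\omega_X\otimes L$ is not globally generated, and $\Fu(X)=2$. \qed

\subsection{Examples and a question}\label{subs:ex}
In (a) and (b) we take $k=\mathbb C$.

\noindent (a) \emph{Correspondences can raise the convex Fujita number of a product.} The following is an instance of Zarhin's trick. Let $A$ be an abelian surface whose N\'eron--Severi group is generated by a polarization $L$ of type $(1,5)$. The same then holds for $\widehat A$ and the dual polarization $\widehat L$. By Reider's theorem all ample line bundles on $A$ and on $\widehat A$ are globally generated. Consider $Q=(L\boxtimes\widehat L)\otimes\cP^2$. Its pullback by the isogeny $1\times\varphi_L:A\times A\to A\times\widehat A$, of degree $25$, has class $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)\otimes L$. An automorphism in $\mathrm{GL}_2(\mathbb Z)$ carries this class to that of $L\boxtimes L$, which has Euler characteristic $25$. So $Q$ is a principal polarization, and it is not globally generated.

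\noindent (b) \emph{The action must be free, even if the quotient is smooth.} Let $X=C^n/\mathfrak S_n$, let $c\in C$, and let $L$ be the ample line bundle defined by the divisor of those $D\in X$ containing $c$. The sections of $\omega_X\otimes L^s$ form the space $\bigwedge^nH^0(C,\omega_C(sc))$. They all vanish at $D$ exactly when $D$ fails to impose independent conditions on $\omega_C(sc)$. For $1\le s\le n$ this happens whenever $D\ge sc$. So Fujita's bound $n+1$ cannot be lowered on $X$.

\noindent (c) Let $X$ be a product of curves. We do not know whether $\omega_X\otimes L_1\otimes L_2\otimes L_3$ is very ample for all ample $L_1,L_2,L_3$. The Corollary gives this when $L_3$ is an external product. Indeed a subscheme $Z$ of length two embeds in some factor $C_i$, so there is a fibre $D$ of $X\to C_i$ meeting $Z$ in a single reduced point. As $L_3(-D)$ is nef, both $\omega_X\otimes L_1\otimes L_2\otimes L_3$ and its twist by $\OO_X(-D)$ are globally generated. Hence the sections of the former separate $Z$.

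\end{document}
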